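# Automorphisms of hyperbolic groups by gluing along a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Levitt's structure theorem for $\mathrm{Out}(G)$, where $G$ is a one-ended hyperbolic group, possibly with torsion. We encode an automorphism of a graph of groups by a $G$-valued function on the edges of the Bass–Serre tree. Such functions glue, and this yields one exact sequence, valid for arbitrary vertex and edge groups. The finite index statements and the presentation of the group of twists are read off from it.

## 1. Introduction and statement of results

Rips and Sela [14, 15] showed that the automorphisms of a torsion-free one-ended hyperbolic group are governed by its JSJ splitting. Levitt [10] determined how the pieces fit together, with torsion allowed. Most of his proof is a study of twists in an arbitrary graph of groups. Here we replace that study by a gluing lemma.

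The idea can be seen on a closed surface cut into two pieces along an essential curve $C$. Let $f$ be a homeomorphism equal to the identity on $C$, and lift it to the universal cover. On each lift $e$ of $C$, it agrees with a deck transformation $c(e)$. The function $c$ determines the automorphism of the fundamental group induced by the lift. Its restriction to the lines bounding one region describes $f$ on one piece, relative to the boundary. Since the regions form a tree, these restrictions may be prescribed independently for the two pieces. If the automorphism is the identity, then $c(e)$ translates along $e$, and we find the relation between the Dehn twists on the two sides of $C$.

Now let $G$ be a one-ended hyperbolic group, and $\Gamma$ its canonical JSJ splitting (see section 5). The vertices of $\Gamma$ are elementary, orbifold or rigid, forming sets $V_1,V_2,V_3$. The edge set is $\mathcal E=\mathcal E_2\cup\mathcal E_3$, with edges of $\mathcal E_i$ joining $V_1$ to $V_i$. A superscript $\infty$ selects the vertices or edges whose group has infinite center. Let $r$ be the number of vertices of $V_1^\infty$ having no rigid neighbor, and put
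$$n=|\mathcal E^\infty|-|V_1^\infty|,\qquad s=|\mathcal E_2^\infty|-r,\qquad q=n-s=|\mathcal E_3^\infty|-|V_1^\infty|+r .$$

Each vertex group has two mapping class groups, $MCG(G_v)$ and $MCG^\partial(G_v)$, defined in section 2. For a surface vertex, they are the usual groups of homeomorphisms fixing the boundary pointwise, taken modulo free isotopy and modulo isotopy relative to the boundary respectively.

**Theorem 1.1** ([10, Theorems 1.1, 1.2, 5.1, 5.3]). *Let $G$ be a one-ended hyperbolic group.*

1. *Some finite index subgroup $\mathrm{Out}_2(G)\subset\mathrm{Out}(G)$ fits in an exact sequence*
$$1\to\mathcal T\to \mathrm{Out}_2(G)\to\prod_{v\in V_2}MCG(G_v)\to1,$$
*where the group of twists $\mathcal T$ is virtually $\mathbf Z^n$.*

2. *Some finite index subgroup of $\mathrm{Out}(G)$ is a direct product $\mathbf Z^q\times M$, with exact sequences*
$$1\to Z_r\to\prod_{v\in V_2}MCG^\partial(G_v)\to M\to1,\qquad 1\to Z_s\to M\to\prod_{v\in V_2}MCG(G_v)\to1,$$
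*where $Z_r$ is virtually $\mathbf Z^r$ and $Z_s$ is virtually $\mathbf Z^s$.*

*If $G$ is torsion-free, then $\mathcal T$, $Z_r$, $Z_s$ are free abelian and the three extensions are central.*

The torsion-free case of the first assertion is due to Sela [15].

We deduce Theorem 1.1 from a statement about any finite graph of groups $\Gamma$, with fundamental group $G$, vertex set $V$, and set of unoriented edges $\mathcal E\neq\emptyset$. Let $\mathrm{Out}^\Gamma(G)$ be the group of outer automorphisms preserving $\Gamma$, and $\mathrm{Out}_0^\Gamma(G)$ the finite index subgroup acting trivially on the underlying graph.

**Theorem 1.2.** *If $\Gamma$ is minimal and is not a mapping torus, there is an exact sequence*
$$1\to Z(G)\to\prod_{e\in\mathcal E}Z(G_e)\xrightarrow{\ \iota\ }\prod_{v\in V}MCG^\partial(G_v)\xrightarrow{\ \lambda\ }\mathrm{Out}^\Gamma_0(G)\xrightarrow{\ \sigma\ }\prod_{e\in\mathcal E}\mathrm{Out}(G_e).$$

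The hypotheses are the standing ones of [10]. Theorem 1.6 and Proposition 3.1 of that paper follow at once (see section 4). We also recover the following application, which was conjectured in [12].

**Theorem 1.3** ([10, Theorem 1.4]). *A one-ended hyperbolic group $G$ has $\mathrm{Out}(G)$ infinite exactly when there is a two-ended subgroup $C$ with infinite center such that $G=A*_C$, or $G=A*_CA'$ with $Z(A)$ and $Z(A')$ finite.*

Theorem 1.2 reorganizes information found in Bass–Jiang [2] and in [10], and our contribution is its proof. In [10], the map $\lambda$ is constructed from a presentation of the path group. Its image is controlled by introducing bitwists and showing that they generate the kernel of restriction to the vertex groups. Its kernel is found by a four-step induction on $\Gamma$, with several exceptional graphs. The proof below uses no presentation, no bitwists and no induction on $\Gamma$, and it does not distinguish amalgams from HNN extensions. From the theory of hyperbolic groups we quote what [10] quotes: the JSJ splitting, and finiteness of $MCG(G_v)$ at rigid vertices.

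Several ingredients are borrowed. The groups $MCG^\partial$, the choice of edges to delete in section 5, and the argument of section 6 come from [10]. The elements $c(e)$ are a global form of the correction terms in Bass's morphisms of graphs of groups [1], and $\sigma$ appears in [2, 8]. Carette [5] computes relations between twists directly for a particular type of graph. Refinements of Theorem 1.1 may be found in [8, 9], and other approaches to Theorem 1.3 in [6, 8]. We do not discuss the separate result of [10] on torsion elements.

## 2. Relative automorphism groups

We write $Z(H)$ for the center of $H$, $Z_H(A)$ for the centralizer of $A$ in $H$, and $i_m$ for the inner automorphism $h\mapsto mhm^{-1}$.

Let $H$ act on a nonempty set $S$, with orbit representatives $x_1,\dots,x_k$ and stabilizers $H_1,\dots,H_k$. A *marked endomorphism* is a pair $(\alpha,c)$, where $\alpha$ is an endomorphism of $H$ and $c:S\to H$ satisfies
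$$c(hx)=\alpha(h)\,c(x)\,h^{-1}\qquad(h\in H,\ x\in S).\tag{1}$$

Note that $c$ determines $\alpha$, and that $\alpha$ agrees with $i_{c(x)}$ on the stabilizer of $x$. Conversely, if $\alpha$ agrees with $i_{a_j}$ on $H_j$ for every $j$, there is a unique $c$ satisfying (1) with $c(x_j)=a_j$. We then also write $(\alpha;a_1,\dots,a_k)$ for $(\alpha,c)$.

Marked endomorphisms form a monoid under
$$(\alpha,c)(\beta,d)=\bigl(\alpha\beta,\ x\mapsto\alpha(d(x))\,c(x)\bigr).\tag{2}$$
If $\alpha$ is an automorphism, then $(\alpha,c)$ has the inverse $(\alpha^{-1},\,x\mapsto\alpha^{-1}(c(x))^{-1})$, and we call it a *marked automorphism*.

For $m\in H$, the pair $(i_m,m)$ with constant second entry is a marked automorphism, and
$$(i_m,m)(\alpha,c)=(i_m\alpha,mc),\qquad(\alpha,c)(i_m,m)=(i_{\alpha(m)}\alpha,\alpha(m)c).$$
The product is therefore well defined on *classes*, where $c$ is identified with $mc$ for all $m\in H$.

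Let $MCG^\partial(H)$ be the group of classes of marked automorphisms. Let $MCG(H)\subset\mathrm{Out}(H)$ consist of the automorphisms which agree on each $H_j$ with an inner automorphism of $H$. These are the groups defined in [10, section 4]. When $S$ is empty, both are taken to be $\mathrm{Out}(H)$.

**Lemma 2.1.** *Forgetting $c$ gives an epimorphism $MCG^\partial(H)\to MCG(H)$ with kernel $\bigl(\prod_jZ_H(H_j)\bigr)/Z(H)$, where $Z(H)$ is embedded diagonally. The image of $\prod_jZ(H_j)$ is central in $MCG^\partial(H)$.*

*Proof.* Surjectivity holds by definition. A class in the kernel has a representative $(\mathrm{id};z_1,\dots,z_k)$ with $z_j\in Z_H(H_j)$, unique up to $Z(H)$. (Such tuples multiply in the opposite order. This is harmless, since inversion identifies a group with its opposite.)

If every $z_j$ is in $Z(H_j)$, the corresponding function $z$ has $z(x)$ in the stabilizer of $x$. Thus $\alpha(z(x))c(x)=c(x)z(x)$ for any $(\alpha,c)$. By (2), this says that $(\mathrm{id},z)$ commutes with $(\alpha,c)$. $\square$

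## 3. Automorphisms of graphs of groups

### Generalities

Let $\Gamma$ be as in Theorem 1.2. The group $G$ acts without inversions on the Bass–Serre tree $T$. The hypotheses mean that $T$ has no proper invariant subtree, and is not a line on which $G$ acts by translations. We identify vertices and edges of $\Gamma$ with chosen lifts to $T$. The following fact is standard.

**Lemma 3.1.** *An automorphism $F$ of $T$ commuting with $G$ is the identity.*

*Proof.* If $F$ inverted an edge, its midpoint would be the only fixed point of $F$, so $G$ would fix that edge and its endpoints. This contradicts minimality. Hence $F$ has a fixed subtree or an axis. This subtree is $G$-invariant, so it equals $T$. If it is an axis, then $G$ commutes with a nontrivial translation of the line $T$, and so acts by translations. This is excluded. $\square$

In particular, $Z(G)$ acts trivially on $T$ and is contained in every $Z(G_e)$.

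An automorphism $\alpha$ of $G$ *preserves* $\Gamma$ if there is an automorphism $F_\alpha$ of $T$ with $F_\alpha\, g=\alpha(g)F_\alpha$ for all $g\in G$. By Lemma 3.1, $F_\alpha$ is unique. Thus $F_{\alpha\beta}=F_\alpha F_\beta$ and $F_{i_m}=m$. The group $\mathrm{Out}_0^\Gamma(G)$ is defined by requiring that $F_\alpha$ preserve every $G$-orbit of oriented edges.

Given an edge $e$, any element of $\mathrm{Out}_0^\Gamma(G)$ has a representative $\alpha$ such that $F_\alpha$ fixes $e$. It is unique up to conjugation by an element of $G_e$. Restricting $\alpha$ to $G_e$ therefore defines a homomorphism to $\mathrm{Out}(G_e)$. These homomorphisms are the components of $\sigma$.

### Gluing

Let $S$ be the set of unoriented edges of $T$, and $S_v$ the set of those containing the vertex $v$. Write $B_v=MCG^\partial(G_v)$, defined from the action of $G_v$ on $S_v$. The orbits of this action correspond to the set $E_v$ of oriented edges of $\Gamma$ with origin $v$.

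An element $g\in G$ induces an isomorphism $B_v\to B_{gv}$, sending a function $b$ to the function $ge\mapsto g\,b(e)g^{-1}$. If $g\in G_v$, this isomorphism is the identity by (1). We may thus view $\prod_{v\in V}B_v$ as the group of $G$-invariant families of classes indexed by *all* vertices of $T$.

Let $P$ be the set of classes of marked endomorphisms $(\alpha,c)$ of $(G,S)$ such that, for every vertex $v$ of $T$,
$$c|_{S_v}=m_v\,b_v\tag{3}$$
for some $m_v\in G$ and some marked automorphism $(\beta_v,b_v)$ of $(G_v,S_v)$. The class $[b_v]\in B_v$ depends only on the class of $c$, and the family $([b_v])$ is $G$-invariant by (1).

For a given $v$, every class in $P$ has a representative with $m_v=1$. By (1), this representative restricts on $(G_v,S_v)$ to $(\beta_v,b_v)$. Formula (2) then shows that $P$ is a monoid, and that restriction $P\to\prod_{v\in V}B_v$ is a homomorphism.

**Lemma 3.2 (gluing).** *Restriction $P\to\prod_{v\in V}B_v$ is an isomorphism.*

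*Proof.* Take an invariant family, with representatives $b_v$, and regard (3) as a condition on an arbitrary function $c:S\to G$. Prescribe $c$ on one edge and move outward. Since $T$ is a tree, on reaching a new vertex $v$ we know $c$ on exactly one edge of $S_v$. This determines $m_v$, and hence $c$ on all of $S_v$. So (3) has a solution $c$, unique up to left multiplication by a constant. In particular, restriction is injective.

Let $g\in G$. By invariance, the function $e\mapsto b_{gv}(ge)g$ on $S_v$ is a constant left multiple of $b_v$. Hence $e\mapsto c(ge)g$ is another solution of (3). By uniqueness, there is $\alpha(g)\in G$ such that
$$c(ge)g=\alpha(g)c(e)\qquad\text{for all }e\in S.$$
This is (1). Finally $\alpha$ is an endomorphism, because
$$\alpha(gh)c(e)=c(ghe)gh=\alpha(g)c(he)h=\alpha(g)\alpha(h)c(e).\qquad\square$$

### Proof of Theorem 1.2

We identify $\prod_{v\in V}B_v$ with $P$, which is therefore a group.

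*The map $\lambda$.* Let $(\alpha,c)$ represent an element of $P$. By (3), we have $c(e)v=m_vv$ for all $e\in S_v$. So there is a simplicial map $F:T\to T$ equal to $c(e)$ on each edge $e$. It satisfies $Fg=\alpha(g)F$ by (1), and products of pairs give compositions of maps by (2). The pair $(i_m,m)$ gives the map $m$.

Since $P$ is a group, $\alpha$ and $F$ are bijective. Thus $F=F_\alpha$, and $\alpha$ represents an element of $\mathrm{Out}_0^\Gamma(G)$. This defines the homomorphism $\lambda$.

*The image of $\lambda$.* With the same notation, $i_{c(e)}^{-1}\alpha$ is the identity on $G_e$, and the associated map $c(e)^{-1}F$ fixes $e$. So $\sigma\lambda$ is trivial.

Conversely, let $\alpha$ represent an element of $\ker\sigma$. For each $e\in\mathcal E$, there is $c(e)\in G$ such that $F_\alpha=c(e)$ on $e$ and $\alpha=i_{c(e)}$ on $G_e$. Extend $c$ to $S$ by (1). Then $F_\alpha=c(e)$ on every edge $e$ of $T$. Given $v$, choose $m_v$ with $F_\alpha v=m_vv$. Then $m_v^{-1}c$ maps $S_v$ into $G_v$, and $i_{m_v}^{-1}\alpha$ maps $G_v$ onto itself. Thus (3) holds, and $\alpha$ represents an element of the image of $\lambda$.

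*The kernel of $\lambda$.* A class in $\ker\lambda$ has a representative $(\mathrm{id},c)$, unique up to $Z(G)$. The associated map $F$ is the identity by Lemma 3.1, so $c(e)\in G_e$ for every $e$. Equation (1) reads $c(ge)=g\,c(e)g^{-1}$. It shows that $c(e)\in Z(G_e)$, and that $c$ is determined by its values on $\mathcal E$.

Conversely, any element of $\prod_{e\in\mathcal E}Z(G_e)$ extends to such an equivariant function $c$, which satisfies (3) with all $m_v=1$. This defines a homomorphism $\iota$ with image $\ker\lambda$ and kernel $Z(G)$. $\square$

## 4. The group of twists

Let $\pi:\prod_{v\in V}B_v\to\prod_{v\in V}MCG(G_v)$ be the projection. By Lemma 2.1, its kernel is $K=\prod_{v\in V}K_v$, where
$$K_v=\Bigl(\prod_{e\in E_v}Z_{G_v}(G_e)\Bigr)\Big/Z(G_v).$$
The map $\iota$ places an element of $Z(G_e)$ at both ends of $e$. In particular, $\ker\lambda\subset K$.

We set $\mathcal T=\lambda(K)$. It is generated by the *twists*: the twist by $z\in Z_{G_v}(G_e)$ around $e$ near $v$ is the image of the element of $K_v$ having entry $z$ at $e$ and $1$ elsewhere.

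These are the usual twists. Indeed, write $e=vw$, choose the local representatives $(\mathrm{id},b_x)$ equivariantly, and normalize $m_v=1$. Then $m_w=z$, and $x\mapsto m_x$ is constant on each component of the complement in $T$ of the open edges $ge$. Equation (1) gives $\alpha(g)=m_{gx}\,g\,m_x^{-1}$ for every vertex $x$. If $e$ separates $\Gamma$, it follows that $\alpha$ is the identity on one factor and $i_z$ on the other. If not, $\alpha$ is the identity on the base group and sends the stable letter $t$ to $zt$.

**Corollary 4.1** ([10, Theorem 1.6 and Proposition 3.1]). *Let $\mathrm{Out}_1^\Gamma(G)$ be the image of $\lambda$.*

1. *There is an epimorphism $\rho_1:\mathrm{Out}_1^\Gamma(G)\to\prod_{v\in V}MCG(G_v)$ with $\rho_1\lambda=\pi$ and $\ker\rho_1=\mathcal T$.*
2. *If all groups $\mathrm{Out}(G_e)$ are finite, then $\mathrm{Out}_1^\Gamma(G)$ has finite index in $\mathrm{Out}^\Gamma(G)$.*
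3. *The diagonal embeddings of vertex and edge centers give an exact sequence*
$$1\to Z(G)\to\prod_{v\in V}Z(G_v)\times\prod_{e\in\mathcal E}Z(G_e)\to\prod_{v\in V}\prod_{e\in E_v}Z_{G_v}(G_e)\to\mathcal T\to1.$$

*Proof.* The first assertion holds because $\ker\lambda\subset K$, and the second because $\mathrm{Out}_1^\Gamma(G)=\ker\sigma$. For the third, $\mathcal T$ is the quotient of $K$ by the image of $\iota$, and the kernel of the middle map projects isomorphically onto $\ker\iota=Z(G)$. $\square$

## 5. Hyperbolic groups

Let $G$ be a one-ended hyperbolic group. We use the following standard facts. A two-ended group has finite outer automorphism group. A two-ended subgroup of $G$ lies in a unique maximal one, which contains its commensurator. A subgroup of $G$ with infinite center is two-ended.

We also quote two theorems.

**The JSJ splitting** (Bowditch [4]). The group $G$ has a finite minimal splitting $\Gamma$ over two-ended subgroups which is preserved by all automorphisms. Its vertices are of three types.

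- For $v\in V_1$, the group $G_v$ is a maximal two-ended subgroup.
- For $v\in V_2$, the group $G_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold. The incident edge groups are the preimages of the boundary subgroups.
- For $v\in V_3$, the group $G_v$ is non-elementary, and does not split over a finite or two-ended group relative to the incident edge groups.

After subdividing any edge between two non-elementary vertices, every edge has exactly one endpoint in $V_1$. If $G$ is a cocompact Fuchsian group (with finite kernel allowed), $\Gamma$ is a single orbifold vertex.

**Rigidity** (Paulin [13] and Bestvina–Feighn [3]; see [8] for the relative form). For $v\in V_3$, the group $MCG(G_v)$ is finite.

If $\Gamma$ is a point, Theorem 1.1 is immediate. Otherwise sections 3 and 4 apply, since the non-elementary vertices prevent $\Gamma$ from being a mapping torus. Put
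$$B=\prod_{v\in V_2}B_v,\qquad K_i=\prod_{v\in V_i}K_v,\qquad \mathrm{Out}_2(G)=\lambda(K_1\times B\times K_3).$$

The groups $\mathrm{Out}(G_e)$ are finite, and so are the groups $MCG(G_v)$ for $v\notin V_2$. By Corollary 4.1, $\mathrm{Out}_2(G)$ has finite index in $\mathrm{Out}(G)$, and $\rho_1$ maps it onto $\prod_{v\in V_2}MCG(G_v)$ with kernel $\mathcal T$. This is the first exact sequence of Theorem 1.1.

For each $e\in\mathcal E^\infty$, choose $z_e\in Z(G_e)$ of infinite order. If $u\in V_1^\infty$, the incident edge groups have finite index in $G_u$. So all edges at $u$ are in $\mathcal E^\infty$, and we choose their $z_e$ to be one and the same element of $Z(G_u)$. Let $t_e$ be the twist by $z_e$ around $e$ near its elementary vertex.

**Lemma 5.1.** *The $t_e$ generate an abelian subgroup $L$ of finite index in $\mathcal T$, whose defining relations as an abelian group are*
$$\prod_{e\in E_u}t_e=1\qquad(u\in V_1^\infty).$$
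*Deleting one edge at each $u\in V_1^\infty$ thus leaves a basis of $L$, and $L\simeq\mathbf Z^n$. If $G$ is torsion-free, then $\mathcal T\simeq\mathbf Z^n$ and $\mathcal T$ is central in $\mathrm{Out}_2(G)$.*

*Proof.* Let $e=uw$ be an edge of $T$ with $u$ elementary. The centralizer of $G_e$ lies in $G_u$, and $G_u\cap G_w=G_e$, so $Z_{G_w}(G_e)=Z(G_e)$. Hence, for $i=2,3$,
$$K_i=\Bigl(\prod_{e\in\mathcal E_i}Z(G_e)\Bigr)\Big/\prod_{w\in V_i}Z(G_w),\tag{4}$$
and the denominator is finite. The component of $\iota$ in $K_2\times K_3$ is therefore onto, with finite kernel. As $\mathcal T=(K_1\times K_2\times K_3)/\mathrm{im}\,\iota$, the map $\lambda:K_1\to\mathcal T$ is onto, with finite kernel. Both kernels are trivial if $G$ is torsion-free.

The group $Z_{G_u}(G_e)$ contains $Z(G_e)$ with finite index. It is thus virtually $\langle z_e\rangle$ if $e\in\mathcal E^\infty$, and finite otherwise. So the $z_e$ generate an abelian subgroup of finite index in $K_1$. A tuple of powers of the $z_e$ at $u$ lies in the diagonal subgroup $Z(G_u)$ precisely when all exponents are equal (if $u\in V_1^\infty$) or all are zero (if not). This abelian subgroup therefore has the stated presentation. The relations involve disjoint nonempty sets of generators, so it is free abelian of rank $n$. Being torsion-free, it embeds into $\mathcal T$, with image $L$.

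If $G$ is torsion-free, then $G_u\simeq\mathbf Z$ and $K_u\simeq\mathbf Z^{|E_u|-1}$ for $u\in V_1$. Thus $\mathcal T\simeq K_1\simeq\mathbf Z^n$. It is central because $K_1$ is an abelian direct factor of $K_1\times B\times K_3$. $\square$

*End of the proof of Theorem 1.1.* The first assertion is now proved. For the second, put
$$M=\lambda(B),\qquad Z_r=B\cap\ker\lambda=K_2\cap\ker\lambda,\qquad Z_s=M\cap\mathcal T=\lambda(K_2).$$
The two exact sequences follow from $\rho_1\lambda=\pi$.

When choosing the basis in Lemma 5.1, delete an edge of $\mathcal E_3$ at every vertex where this is possible. The remaining edges of $\mathcal E_2^\infty$ and $\mathcal E_3^\infty$ give a decomposition $L=L_2\times L_3$, with $L_2\simeq\mathbf Z^s$ and $L_3\simeq\mathbf Z^q$. An edge of $\mathcal E_2$ is deleted only at a vertex with no rigid neighbor, so $L_2$ contains $t_e$ for every $e\in\mathcal E_2^\infty$.

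By (4), the $z_e$ with $e\in\mathcal E_2^\infty$ generate a finite index subgroup of $K_2$ isomorphic to $\mathbf Z^{r+s}$. Since $\lambda\iota$ is trivial, $\lambda$ sends these generators to the $t_e^{-1}$, so it maps this subgroup onto $L_2$. Hence $Z_r$ is virtually $\mathbf Z^r$, and $Z_s$ contains $L_2\simeq\mathbf Z^s$ with finite index.

The group $L_3\subset\lambda(K_1)$ commutes with $M=\lambda(B)$. The intersection $L_3\cap M=L_3\cap Z_s$ is finite because $L_3\cap L_2=1$, and is therefore trivial. The product $L_3\times M$ maps onto $\prod_{v\in V_2}MCG(G_v)$ and contains $L$. It thus has finite index in $\mathrm{Out}_2(G)$.

Finally, suppose that $G$ is torsion-free. Then $K_2$ is free abelian by (4), and central in $B$ by Lemma 2.1. The same holds for its subgroup $Z_r$. The group $Z_s\subset\mathcal T$ is free abelian and central in $M$ by Lemma 5.1. $\square$

## 6. Hyperbolic groups with $\mathrm{Out}(G)$ infinite

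We deduce Theorem 1.3, following [10].

Suppose that $G$ has a splitting as in the statement. In the HNN case $Z(A)$ is finite too, since otherwise $A$ would be two-ended and commensurated by $G$. The splitting is thus minimal and is not a mapping torus. By Corollary 4.1(3), the twist by $z\in Z(C)$ at one end of the edge is trivial only if $(z,1)=(ay,a'y)$, with $y\in Z(C)$ and $a,a'$ central in the two endpoint groups. This leaves finitely many possibilities for $z$, so $\mathrm{Out}(G)$ is infinite.

Conversely, suppose that $\mathrm{Out}(G)$ is infinite. It is enough to find a splitting of $G$ with an edge $e$ such that $G_e$ has infinite center, and each component of the complement of $e$ carries an infinite vertex group with finite center. Indeed, a subgroup of $G$ containing such a vertex group has finite center, so we may collapse all other edges.

If $n>0$, some $e\in\mathcal E^\infty$ has an elementary endpoint which has finite center or has valence at least $2$. This edge has the required property.

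If $n=0$, Theorem 1.1 provides $v\in V_2$ with $MCG(G_v)$ infinite. Let $\Sigma$ be the associated orbifold. The kernel of $G_v\to\pi_1(\Sigma)$ is the maximal finite normal subgroup of the finitely generated group $G_v$. So there is a homomorphism $MCG(G_v)\to MCG(\pi_1(\Sigma))$ with finite kernel. By Maclachlan–Harvey [11] and Fujiwara [7], the target is commensurable with the mapping class group of the compact surface $\Sigma_0$ obtained from $\Sigma$ by deleting an open regular neighborhood of the singular set.

As this group is infinite, $\Sigma_0$ is neither a sphere with at most three holes nor a projective plane with at most two holes. It therefore contains a two-sided simple closed curve $\gamma$ cutting off no disc, annulus or Möbius band. Each piece of $\Sigma$ cut along $\gamma$ is then hyperbolic, or is a disc with two cone points of order $2$. In both cases its group is infinite with trivial center.

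The curve $\gamma$ defines a splitting of $G_v$ relative to the incident edge groups. Its vertex groups are infinite with finite center. Its edge group maps onto $\mathbf Z$ with finite kernel, and so has infinite center. Refining $\Gamma$ at $v$ produces the required edge. $\square$
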